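\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Ot}{\tilde O}
\newcommand{\wt}{\tilde w}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Recovering the geometry of KPKVB random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Krioukov et al., a graph is built on $N$ random points of a hyperbolic disk by joining the pairs that are close. Applications of the model rest on the inverse problem: given only the graph, find the points. We determine how accurately this can be done, up to polylogarithmic factors, when the degrees follow a power law with exponent $2\alpha+1\in(2,3)$.

We give an algorithm, running in time $O(N\log N)$, that finds the angles of almost all vertices of the giant component to within $N^{-1/2}$. It finds the radius of every vertex of expected degree $w\le N^{1/4}$ to within $w^{-\max(1/2,\,2-2\alpha)}$. We prove that no estimator improves on either rate. In particular there is a phase transition at the exponent $5/2$. Above it the degree of a vertex is an essentially optimal estimate of its radius, and below it one can do polynomially better.
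\end{abstract}

\section{Introduction}

Many large networks are sparse, have power-law degrees, contain many triangles and have short paths. Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{Krioukov} proposed that these features have a common cause, namely a hidden hyperbolic geometry. Their model is known as the KPKVB model, or as the hyperbolic random graph. In this paper we ask how much of the hidden geometry can be read off from the graph.

The model is defined as follows. Fix $\alpha,\nu>0$ and put $R=2\log(N/\nu)$. We describe points of the hyperbolic plane by polar coordinates $(r,\theta)$ around an origin $O$. The graph $G=G(N;\alpha,\nu)$ has vertex set $\{1,\dots,N\}$. Each vertex $v$ receives a uniform angle $\theta_v$ and a radius $r_v\in[0,R]$ with density
\[
\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1},
\]
all choices being independent. Two vertices $u,v$ are adjacent if their hyperbolic distance $d(u,v)$ is at most $R$. We call
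\[
w_v:=e^{(R-r_v)/2}
\]
the \emph{weight} of $v$. It is essentially proportional to the expected degree. Throughout, $\frac12<\alpha<1$ and $\nu$ are fixed, and \emph{a.a.s.} means with probability tending to one as $N\to\infty$.

The passage from the geometry to the graph is by now well understood. Gugelmann, Panagiotou and Peter~\cite{GPP} proved that the degrees follow a power law with exponent $2\alpha+1$ and that there are $O(N)$ edges a.a.s. Bode, Fountoulakis and M\"uller~\cite{BFM} showed that the largest component $H$ a.a.s.\ has $\Theta(N)$ vertices, and a law of large numbers for its size was given in~\cite{FM}. Typical distances in $H$ are of order $\log\log N$~\cite{ABF}. M\"uller and Staps~\cite{MS} proved that the diameter is $O(\log N)$, by dissecting the disk into rows of boxes and following paths of occupied boxes. Related tilings were used to study random walks in~\cite{KSS}.

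Applications use the model in the opposite direction. Bogu\~n\'a, Papadopoulos and Krioukov~\cite{BPK} computed hyperbolic coordinates for the Internet and used them for routing. Many embedding methods have followed, based on likelihoods~\cite{PPK,BFKL}, on manifold learning~\cite{Muscoloni}, or on both~\cite{Mercator}. As far as we know, none of them has been proved to return coordinates close to the true ones, and it was not known what accuracy is possible. Finding coordinates that reproduce a given graph exactly is $\exists\mathbb R$-complete in the worst case~\cite{BBDJ}.

The closest rigorous results concern geometric graphs on Euclidean domains and compact manifolds~\cite{ACPV,DMM,DDHM,HJM}. There the degrees tend to infinity, and distances are estimated from shortest paths or from common neighbours. In the KPKVB model the average degree is bounded, and shortest paths run through a few hubs, so that their lengths say little about angles.

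We solve the inverse problem with optimal accuracy, up to polylogarithmic factors. We write $X=\Ot(Y)$ if $|X|\le CY\log^CN$ for a constant $C=C(\alpha,\nu)$. Differences of angles are taken in $(-\pi,\pi]$. Put
\[
\kappa:=\max\{\tfrac12,\;2-2\alpha\}.
\]

\begin{thm}\label{thm:upper}
There is a deterministic algorithm that receives $G$, $\alpha$ and $\nu$, a.a.s.\ stops after $O(N\log N)$ operations, and returns a radius $\hat r_v$ for every vertex and an angle $\hat\theta_v$ for every vertex of $H$. A.a.s., after a suitable rotation or reflection of the output:
\begin{enumerate}[(i)]
\item $|\hat\theta_v-\theta_v|=\Ot(N^{-1/2})$ for all but $\Ot(N^{3/2-\alpha})$ vertices of $H$;
\item $|\hat r_v-r_v|=\Ot(w_v^{-\kappa})$ for every $v$ with $w_v\le N^{1/4}$, and for every $v$ if $\alpha\ge\frac34$;
\item for every $t\ge1$ there is a set of $\Ot(Nt^{1-2\alpha})$ vertices outside of which all $u,v\in H$ satisfy
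\[
\big|(\hat\theta_u-\hat\theta_v)-(\theta_u-\theta_v)\big|=\Ot\Big(\frac tN+\sqrt{\frac{|\theta_u-\theta_v|}{N}}\Big).
\]
\end{enumerate}
\end{thm}

An operation is an arithmetic operation on reals, or an evaluation of an elementary function or of the inverse of the explicit function $D$ in Lemma~\ref{lem:degree}. Part (iii), with $t$ a large power of $\log N$, shows that almost all vertices of $H$ are placed in the correct cyclic order up to a polylogarithmic displacement.

\begin{thm}\label{thm:lower}
There is a constant $C=C(\alpha,\nu)$ such that the following hold for all estimators, randomized or not, whatever their running time.
\begin{enumerate}[(i)]
\item Let the angles $\hat\theta_v$ be computed from $G$. A.a.s., for every rotation or reflection of the output, only $o(N)$ vertices satisfy $|\hat\theta_v-\theta_v|\le N^{-1/2}\log^{-C}N$.
\item Let $\hat r_1$ be computed from $G$ and all the true angles. Uniformly in $2\le w\le N^{1/(2\alpha)}$,
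\[
\Pee\big(|\hat r_1-r_1|\le w^{-\kappa}\log^{-C}N\;\big|\;w\le w_1\le2w\big)=o(1).
\]
\end{enumerate}
\end{thm}

The usual estimate of a radius is based on the degree, and has error of order $w^{-1/2}$. By the two theorems this is essentially optimal for $\alpha\ge\frac34$. For $\alpha<\frac34$ it is not: the $w^{2-2\alpha}$ heavier neighbours of a vertex determine its radius more precisely than its degree does. Section~\ref{sec:discussion} lists what the theorems leave open.

\subsection{Organization of the paper}

Section~\ref{sec:ideal} rewrites the connection rule in terms of weights. Section~\ref{sec:det} describes the algorithm and bounds its errors under deterministic conditions, which are verified in Section~\ref{sec:prob}. Our starting point is that a row of the dissection in~\cite{MS}, taken at polylogarithmic weight, is fully occupied and forms a thick cycle. Breadth-first search recovers its cyclic order. The main step is to turn this order into angles by a count that is unaffected by the hubs.

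Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. We construct a motion of the points that leaves $G$ unchanged and distorts their distribution only slightly. Deformations that respect hard constraints were used by Richthammer~\cite{Richthammer} for hard disks and by Mi\l o\'s and Peled~\cite{MP} for random surfaces, and we borrow this idea from them. The final integration by parts is the one behind the van Trees inequality~\cite{GL}.

\section{The idealized model}\label{sec:ideal}

We write
\[
n:=e^{R/2}=N/\nu,\qquad L:=\log N,\qquad \sigma:=2\alpha-1,\qquad w^+:=N^{1/(2\alpha)}L .
\]
The \emph{height} of a point is $y=\log w=(R-r)/2$. The height of a vertex has density $f(y)=2\alpha\sinh(\alpha(R-2y))/(\cosh(\alpha R)-1)$. For $w=O(w^+)$ we have $f(y)=(2\alpha+o(1))w^{-2\alpha}$ and $f'/f=O(1)$. Moreover $\Pee(w_v\ge w)\le w^{-2\alpha}$, so a.a.s.\ no weight exceeds $w^+$.

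We measure angular separation by the rescaled chord
\[
a(u,v):=n\,\big|\sin\big((\theta_u-\theta_v)/2\big)\big|,
\]
which satisfies the triangle inequality. The hyperbolic cosine rule reads
\begin{equation}\label{eq:cos}
\sinh^2\frac{d(u,v)}2=\sinh^2\frac{r_u-r_v}2+\frac{a(u,v)^2}{n^2}\sinh r_u\sinh r_v .
\end{equation}
As in the idealized model of~\cite{FM}, adjacency is close to the rule $a(u,v)\le w_uw_v$. We need the following precise form of this.

\begin{lem}\label{lem:geom}
Let $u,v$ be points of the disk with weights $O(w^+)$.
\begin{enumerate}[(i)]
\item They are adjacent if and only if $a(u,v)\le A(w_u,w_v)$, where $A(w,w')=(1+o(1))ww'$ and $\partial\log A/\partial\log w=1+o(1)$. If $w,w'\le\sqrt n$ then $A(w,w')=(1+O(1/n))ww'$.
\item If $|d(u,v)-R|\le1$, then $a(u,v)=\Theta(w_uw_v)$ and $\partial d/\partial r_u=1+o(1)$, and the second derivatives of $d$ with respect to $r_u,r_v$ are $O(1)$.
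\item $\sinh(d(u,v)/2)=\Omega\big(n\,a(u,v)/(w_uw_v)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Setting $d=R$ in~\eqref{eq:cos} gives
\[
A(w,w')^2=(ww')^2\,\frac{\big(1-(w/nw')^2\big)\big(1-(w'/nw)^2\big)}{\big(1-(w/n)^4\big)\big(1-(w'/n)^4\big)},
\]
and (i) follows because $w^+=o(n)$. Next, $r_u$, $r_v$ and $R-|r_u-r_v|$ all tend to infinity, and $\sinh r_u=(\frac12+o(1))n^2/w_u^2$. So~\eqref{eq:cos} gives (iii) and the first claim of (ii). The other claims follow from
\[
\sinh d\cdot\frac{\partial d}{\partial r_u}=\sinh(r_u-r_v)+\coth r_u\,\big(\cosh d-\cosh(r_u-r_v)\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:degree}
Let $D(w)$ be $N$ times the probability that a random vertex is adjacent to a given point of weight $w$, and let $c_0:=4\alpha\nu/(\pi\sigma)$. The function $D$ is nondecreasing, and for $1\le w\le w'=O(w^+)$ we have
\[
D(w)=(c_0+o(1))w,\qquad D(w')-D(w)=\Omega(w'-w).
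\]
The expected number of neighbours of weight at least $t$ is $O(wt^{-\sigma})+o(1)$.
\end{lem}

\begin{proof}
A ball of radius $R$ centred in the disk is convex and contains $O$. So a point that moves towards $O$ loses no neighbours. A vertex of weight $t\le w^+$ is a neighbour with probability $\frac2\pi\arcsin\min\{1,A(w,t)/n\}$. This is always $O(wt/n)$, and it is $(\frac2\pi+o(1))wt/n$ when $wt=o(n)$. Integrating against $f$ gives the asymptotics of $D$ and the last claim. The bound on the increments follows from Lemma~\ref{lem:geom}(i), counting only neighbours of weight at most $2$.
\end{proof}

\section{Deterministic bounds}\label{sec:det}

Put $W:=L^{3/(1-\alpha)}$, so that $W^{2-2\alpha}=L^6$, and put $\varrho:=W^2/n$. Call a vertex a \emph{marker} if its weight is in $[1.4W,1.6W]$. Write $|J|$ for the angle of an arc $J$. In this section the positions are fixed. We assume the following four conditions, and two more that are stated below.
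\begin{itemize}
\item[(R1)] All weights are at most $w^+$. Every arc $J$ contains the angles of $O(N|J|+L^2)$ vertices. For all $t\ge1$ we have $\sum_{w_v>t}w_v=\Ot(Nt^{-\sigma})$.
\item[(R2)] Every $v$ has degree $D(w_v)+O(L\sqrt{w_v}+L^2)$, and has $O(w_vW^{-\sigma}+L^2)$ neighbours of weight above $W/2$.
\item[(R3)] Every arc of length $\varrho/100$ contains the angle of a marker. Every $v$ with $w_v\ge W$ is adjacent to $\Omega(w_vW^{-\sigma})$ markers.
\item[(R4)] Every $v$ with $W\le w_v\le2\sqrt n/L$ has a neighbour $z$ with $3w_v\le w_z\le4w_v$ and $a(v,z)\ge(1-L^2w_v^{-(2-2\alpha)})w_vw_z$.
\end{itemize}

\medskip\noindent\textit{Step 1.} Let $\wt_v:=D^{-1}(\deg v)$, or $\wt_v:=1$ if $\deg v<D(1)$. Define
\[
U:=\{v:\wt_v\ge W/3\},\qquad B:=\{v:W/3\le\wt_v\le4W\}.
\]

By (R2) and Lemma~\ref{lem:degree},
\begin{equation}\label{eq:wt}
\wt_v=w_v+O(L\sqrt{w_v}+L^2).
\end{equation}
We call $B$ the \emph{band}. It contains all vertices with weight in $[W/2,3W]$, and all its weights lie in $[W/4,5W]$. Vertices outside $U$ have weight below $W/2$.

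\subsection{A ruler that ignores the hubs}

Once the band has been ordered, it is natural to measure an arc by counting the band vertices in it. This is not accurate enough. A hub of weight $w$ raises the degrees along an arc of length at least of order $w/N$, and so changes which vertices are counted there. The largest weight is about $N^{1/(2\alpha)}$, far above the $\sqrt N$ that we can afford. The same effect makes the variance of the number of isolated vertices superlinear~\cite{FY}. Deleting the vertices of large degree does not remove it, since the hubs influence which vertices are deleted. We therefore perform the deletion softly and iterate it.

\medskip\noindent\textit{Step 2.} Let $\chi(x):=\min\{1,\max\{0,2-x/(c_0W)\}\}$ and $\ell:=\lceil8L\rceil$. Compute
\[
\varphi_0(v):=\chi(\deg v),\qquad \varphi_{i+1}(v):=\chi\Big(\sum_{z\sim v}\varphi_i(z)\Big),\qquad \mu(v):=\varphi_\ell(v)\big(1-\varphi_\ell(v)\big).
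\]

We call $\mu(v)$ the \emph{mass} of $v$. For the analysis, let $\varphi_i^\circ$ and $\mu^\circ$ be the result of the same computation on the subgraph $G^\circ$ induced by the vertices of weight at most $3W$. We set them to zero outside $G^\circ$.

\begin{lem}\label{lem:mass}
The mass vanishes outside $B$, and every marker has mass at least $1/5$. Moreover $|\mu(v)-\mu^\circ(v)|\le N^{-5}$ for all $v$.
\end{lem}

\begin{proof}
If $w_v\le W/2$ then $\deg v\le c_0W$, so $\varphi_i(v)=\varphi_i^\circ(v)=1$ for all $i$. If $w_v>W/2$, then by (R2) both the degree of $v$ and its number of neighbours of weight at most $W/2$ are $(c_0+o(1))w_v$. Hence $\varphi_i(v)=\chi((c_0+o(1))w_v)$ for all $i$. This is zero when $w_v\ge3W$, and it lies in $[0.39,0.61]$ for a marker. The first two claims follow.

We have also shown that $\varphi_i$ and $\varphi_i^\circ$ can differ only at vertices with weight in $(W/2,3W]$. Such a vertex has $O(W^{1-\sigma})$ neighbours of the same kind, and $\chi$ has Lipschitz constant $1/(c_0W)$. Therefore
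\[
\|\varphi_{i+1}-\varphi^\circ_{i+1}\|_\infty\le O(W^{-\sigma})\,\|\varphi_i-\varphi_i^\circ\|_\infty\le\tfrac12\|\varphi_i-\varphi_i^\circ\|_\infty ,
\]
and $2^{-\ell}\le N^{-5}$.
\end{proof}

So the algorithm computes, up to a negligible error, a quantity that does not depend on the hubs at all. Our last two conditions concern this quantity.
\begin{itemize}
\item[(R5)] There is a number $\bar\mu$ such that $\sum_{\theta_v\in J}\mu^\circ(v)=\bar\mu N|J|+\Ot(1+\sqrt{N|J|})$ for every arc $J$.
\item[(R6)] Every $v$ with $w_v>3W$ satisfies $\sum_{u\sim v}\mu^\circ(u)(\theta_u-\theta_v)=\Ot(w_v^{3/2}/N)$.
\end{itemize}
By Lemma~\ref{lem:mass} both hold for $\mu$ as well. By (R3) the total mass is $\Omega(1/\varrho)$, so $1/\bar\mu=\Ot(1)$.

\subsection{Ordering the band}

Two band vertices are adjacent if their angles differ by at most $\varrho/10$. They are not adjacent if their angles differ by more than $60\varrho$. We cut the band open and order it by two breadth-first searches, much as in the recognition of unit interval graphs~\cite{Corneil}.

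\medskip\noindent\textit{Step 3.} Pick $o\in B$, and delete from $G[B]$ all vertices within graph distance $1000$ of $o$ in $G[B]$. Let $B'$ be the largest remaining component, and let $\dist$ be its graph distance. Pick a vertex of $B'$, and let $b$ be a vertex of $B'$ farthest from it. List $B\setminus B'$ first, and then $B'$ in order of increasing $\dist(b,\cdot)$. For $u\in B$, let $\hat\theta_u$ be $2\pi$ times the fraction of the total mass that is listed before $u$.

\medskip
Rotate the true positions so that $\theta_o=0$. Let $\Phi(\theta)$ be $2\pi$ times the fraction of the total mass with angle in $[0,\theta)$, regarded as a map from the circle to itself. By (R5),
\begin{equation}\label{eq:Phi}
\Phi(\theta)-\Phi(\theta')=\theta-\theta'+\Ot\Big(\frac1N+\sqrt{\frac{|\theta-\theta'|}N}\Big).
\end{equation}

\begin{lem}\label{lem:band}
After a reflection of the true positions, if necessary, $\hat\theta_u=\Phi(\theta_u)+\Ot(1/N)$ for all $u\in B$.
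\end{lem}

\begin{proof}
By (R3), a path in $G[B]$ can advance in either direction by at least $0.09\varrho$ per step. So all band vertices within angle $60\varrho$ of $o$ are deleted, and all deleted vertices are within angle $O(\varrho)$ of $o$. No remaining edge passes over $\theta_o$, and in this proof we regard the angles of $B'$ as real numbers in $(0,2\pi)$. For a large constant $C$, the band vertices with angle in $[C\varrho,2\pi-C\varrho]$ induce a connected graph. It is contained in $B'$, because only $\Ot(1)$ vertices lie outside this interval.

We claim that for $u,u'\in B'$,
\begin{equation}\label{eq:qi}
\frac{|\theta_u-\theta_{u'}|}{60\varrho}\le\dist(u,u')=O\Big(1+\frac{|\theta_u-\theta_{u'}|}{\varrho}\Big).
\end{equation}
The lower bound is clear, and so is the upper bound inside the interval. A shortest path from any other vertex of $B'$ to the interval stays in an arc of length $O(\varrho)$. It has at most two vertices in each arc of length $\varrho/10$, since these form a clique. So it has length $O(1)$, which proves~\eqref{eq:qi}.

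Now let $x,u,u'\in B'$ satisfy $\theta_x-O(\varrho)\le\theta_u\le\theta_{u'}$. A shortest path from $x$ to $u'$ has a vertex within angle $O(\varrho)$ of $u$. By~\eqref{eq:qi},
\[
\dist(x,u)\le\dist(x,u')-\frac{\theta_{u'}-\theta_u}{60\varrho}+O(1).
\]
The mirror image of this statement also holds. It follows that $\theta_b$ is within $O(\varrho)$ of $0$ or of $2\pi$, and after a reflection we may assume the former. Taking $x=b$, we see that two vertices of $B'$ are listed in the wrong order only if their angles differ by $O(\varrho)$. The vertices of $B\setminus B'$ are within $O(\varrho)$ of $o$. An arc of length $O(\varrho)$ has mass $\Ot(1)$, and the total mass is $\Omega(1/\varrho)$. The lemma follows.
\end{proof}

\subsection{Bounding the errors}

\noindent\textit{Step 4.} For $v\in U\setminus B$, let $\hat\theta_v$ be the average of $\hat\theta_u$ over the neighbours $u\in B$ of $v$, weighted by $\mu(u)$. (These angles lie in a short arc, in which the average is taken.) For every vertex $v\notin U$ that is connected to $U$, find a nearest vertex $z(v)\in U$ by a breadth-first search from $U$, and set $\hat\theta_v:=\hat\theta_{z(v)}$.

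\begin{lem}\label{lem:angles}
The vertices that receive an angle are exactly those of $H$. Put $e_v:=\sqrt{w_v}$ for $v\in U$ and $e_v:=w_{z(v)}$ for $v\in H\setminus U$. Then
\[
\hat\theta_v=\Phi(\theta_v)+\Ot(e_v/N)\qquad(v\in H),
\]
and for every $t\ge1$ there are $\Ot(Nt^{-\sigma})$ vertices with $e_v>t$.
\end{lem}

\begin{proof}
Let $v\in U\setminus B$, so that $w_v>3W$. Its band neighbours $u$ lie within angle $\Ot(w_v/N)$ of $v$. By Lemma~\ref{lem:band} and~\eqref{eq:Phi},
\[
\hat\theta_u=\Phi(\theta_v)+(\theta_u-\theta_v)+\Ot(\sqrt{w_v}/N).
\]
Their total mass is $\Omega(w_vW^{-\sigma})$ by (R3). So by (R6) the weighted average of $\theta_u-\theta_v$ is $\Ot(\sqrt{w_v}/N)$. This proves the estimate on $U$. It also shows that $U$ lies in a single component.

For the other vertices we use an observation from~\cite{FM,MS}. Suppose that $uu'$ is an edge outside $U$, and that a marker $x$ has its angle between $\theta_u$ and $\theta_{u'}$. Then
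\[
a(u,x)\le a(u,u')\le(1+o(1))w_uW/2,
\]
so $u$ is adjacent to $x$. By (R3), a connected set that is disjoint from $U$ and has no neighbour in $U$ therefore lies in an arc of length $O(\varrho)$. In particular, components that avoid $U$ have $\Ot(1)$ vertices, and $H$ is the component containing $U$.

Apply the same fact to a shortest path from $v\in H\setminus U$ to $z=z(v)$, with its last two vertices removed. The last two edges span an angle $\Ot(w_z/N)$. Thus $|\theta_v-\theta_z|=\Ot(w_z/N)$, and the estimate for $v$ follows from the one for $z$ and~\eqref{eq:Phi}. By (R1), each $z$ equals $z(v)$ for $\Ot(w_z)$ vertices $v$. So the number of vertices with $e_v>t$ is $\Ot(\sum_{w_z>t}w_z)=\Ot(Nt^{-\sigma})$.
\end{proof}

It remains to estimate the radii. Each edge $vz$ shows that $w_v$ is at least about $a(v,z)/w_z$. We take the best of these bounds, working downwards from the heaviest vertices. Let $\hat a$ be defined like $a$, from the estimated angles, and let $C_1$ be a sufficiently large constant.

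\medskip\noindent\textit{Step 5.} Process the vertices in order of decreasing $\wt_v$. If $\alpha<\frac34$ and $L^{C_1}\le\wt_v\le\sqrt n/L$, put
\[
\hat w_v:=\max\big\{\hat a(v,z)/\hat w_z\;:\;z\sim v,\ 2\wt_v\le\wt_z\le8\wt_v\big\}.
\]
Otherwise put $\hat w_v:=\wt_v$. Return $\hat r_v:=R-2\log\hat w_v$.

\begin{lem}\label{lem:radii}
If $\alpha\ge\frac34$ then $|\hat r_v-r_v|=\Ot(w_v^{-1/2})$ for all $v$. If $\alpha<\frac34$ then $|\hat r_v-r_v|=\Ot(w_v^{-(2-2\alpha)}+N^{-1/4})$ for all $v$.
\end{lem}

\begin{proof}
Write $\eps_v:=|\log(\hat w_v/w_v)|=\frac12|\hat r_v-r_v|$. If $\hat w_v=\wt_v$, then $\eps_v=\Ot(w_v^{-1/2})$ by~\eqref{eq:wt}. This settles the case $\alpha\ge\frac34$. For $\alpha<\frac34$ it settles the vertices with $\wt_v>\sqrt n/L$, and also those with $\wt_v<L^{C_1}$, whose weights are polylogarithmic.

Let $v$ be any other vertex, and let $z$ be one of the neighbours in the maximum. Then $w_z=\Theta(w_v)$ and $a(v,z)\le(1+O(1/n))w_vw_z$. Both vertices are in $U$, so Lemma~\ref{lem:angles} and~\eqref{eq:Phi} give $\hat a(v,z)=a(v,z)+\Ot(w_v)$. Hence
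\[
\hat a(v,z)\le\big(1+\Ot(1/w_v)\big)w_vw_z .
\]
The neighbour provided by (R4) takes part in the maximum, and satisfies
\[
\hat a(v,z)\ge\big(1-\Ot(w_v^{-(2-2\alpha)})\big)w_vw_z .
\]
We choose $C_1$ so large that both relative errors are below $1/2$. Then
\[
\eps_v\le\max_z\eps_z+\Ot(w_v^{-(2-2\alpha)}).
\]
Iterate this inequality. The value of $\wt$ at least doubles at each step, so the error terms decrease geometrically. The iteration ends at a vertex with $\wt>\sqrt n/L$, whose error is $\Ot(N^{-1/4})$.
\end{proof}

\section{Probabilistic bounds}\label{sec:prob}

\begin{prop}\label{prop:regular}
Conditions (R1)--(R6) hold a.a.s.
\end{prop}

\begin{proof}
We already know that a.a.s.\ all weights are at most $w^+$. We prove the remaining statements for the vertices of weight at most $w^+$, in the model with a Poisson number of vertices of mean $N$, and with failure probability $N^{-\omega(1)}$. This suffices, because the Poisson number equals $N$ with probability $\Omega(N^{-1/2})$. By the Mecke formula, a statement about all vertices follows from the same statement about one added vertex at an arbitrary fixed position.

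With probability $1-e^{-\Omega(L^2)}$, a Poisson variable of mean $m$ is within $L\sqrt m+L^2$ of its mean. Apply this to the arcs of a grid of mesh $\Theta(1/N)$, to dyadic ranges of weights, and to the neighbourhoods in Lemma~\ref{lem:degree}. This gives (R1)--(R3). For (R1) note that $w^+=\Ot(N(w^+)^{-\sigma})$, and for (R3) that the relevant means are $\Omega(W^{2-2\alpha})=\Omega(L^6)$. The expected number of vertices $z$ as in (R4) is of order
\[
Nw_v^{-2\alpha}\cdot L^2w_v^{-(2-2\alpha)}\cdot w_v^2/n=\Theta(L^2),
\]
so (R4) holds as well.

Edges of $G^\circ$ span an angle $O(\varrho)$. So $\mu^\circ(v)$ is determined by the vertices of weight at most $3W$ within angle $CL\varrho$ of $v$, for some constant $C$. Cut the circle into equal blocks of length between $CL\varrho$ and $2CL\varrho$, their number being divisible by three. The block sums of $\mu^\circ$ split into three families of independent variables. Each block sum is bounded by a Poisson variable of mean $\Ot(1)$. By Bernstein's inequality, a sum over $j$ consecutive blocks is within $\Ot(\sqrt j)$ of its mean, with the required probability. By rotation invariance the mean is proportional to the length. An arbitrary arc differs from a union of blocks by $\Ot(1)$ vertices, and (R5) follows.

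For (R6), adding a vertex $v$ with $w_v>3W$ does not change $\mu^\circ$. The sum in (R6) then has mean zero, by reflection in the line through $O$ and $v$. It involves $\Ot(w_v)$ blocks, and each of its terms is $\Ot(w_v/N)$. The same application of Bernstein's inequality bounds it by $\Ot(w_v^{3/2}/N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Proposition~\ref{prop:regular}, the results of Section~\ref{sec:det} apply a.a.s. Part (iii) follows from Lemma~\ref{lem:angles} and~\eqref{eq:Phi}. So does part (i), on taking $t=\sqrt N$ and $\theta'=0$. Part (ii) follows from Lemma~\ref{lem:radii}, since $w^{-\kappa}\ge N^{-1/4}$ for $w\le N^{1/4}$. A.a.s.\ there are $O(N)$ edges~\cite{GPP}. Step 2 makes $O(L)$ passes over the edges, and the other steps need $O(1)$ passes and some sorting.
\end{proof}

\section{Lower bounds}\label{sec:lower}

For the angles, we would like to translate all points by a small isometry, which does not change $G$. But this pushes points out of the disk. For the radii, we would like to move vertex $1$ alone, but this changes some of its edges. In both cases we repair the damage by moving other vertices radially. Their motion forces further repairs, and the task is to control this cascade.

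\subsection{Labels and margins}

Give a vertex at height $y$ a random integer \emph{label}, equal to $k$ with probability $\cos^2(\pi(y-k)/2)$ when $|y-k|<1$. A.a.s.\ all labels are at most $\lceil\log w^+\rceil+1$. We condition on this from now on. The vertices remain independent, and probabilities change by $o(1)$.

Label $k$ has probability $O(e^{-2\alpha k})$. Given label $k$, the angle is uniform and the height has an independent density $\rho_k$ on $[k-1,k+1]\cap[0,\infty)$, with
\begin{equation}\label{eq:rho}
\rho_k=O(1),\qquad (\rho_k')^2/\rho_k=O(1).
\end{equation}
This density vanishes at the ends of its interval, except that $\rho_0(0)>0$. We write $k_u$ for the label of $u$, and $s_u:=(\rho_{k_u}'/\rho_{k_u})(y_u)$.

The \emph{margin} of two points is $m(u,z):=|d(u,z)-R|$. We also allow $z=O$, whose weight is $n$. Note that $m(u,O)$ vanishes exactly on the boundary of the disk.

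\begin{lem}\label{lem:margin}
Let $0<g\le1$, let $k$ be a label and $t=e^k$. Let $z,z'$ be fixed points of the disk with weights $O(w^+)$.
\begin{enumerate}[(i)]
\item The expected number of vertices $u$ of label $k$ with $m(u,z)\le g$ is $O(gw_zt^{-\sigma})$. The same bound holds if each $u$ is counted with the factor $s_u^2$. For $k=0$ both bounds also hold with $z=O$.
\item The expected number of vertices $u$ of label $k$ with $m(u,z)\le g$ and $m(u,z')\le g$ is
\[
O\big(g^2t^{2-2\alpha}w_zw_{z'}/a(z,z')\big).
\]
For $k=0$ and $z'=O$ it is $O(g^2w_z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:geom}(ii), the angle of $u$ is confined to a set of measure $O(w_zt/n)$, and for each angle the height is confined to a set of measure $O(g)$. With~\eqref{eq:rho} this gives (i). The case $z=O$ is immediate.

For (ii), write $d=d(z,z')$, and let $\gamma$ be the angle at $u$ between the geodesics to $z$ and $z'$. The map $u\mapsto(d(u,z),d(u,z'))$ is at most two-to-one, and has Jacobian $\sin\gamma$ with respect to hyperbolic area. On the set in question $\gamma=o(1)$, because both gradients are almost radial by Lemma~\ref{lem:geom}(ii). The cosine rule gives
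\[
\sinh^2\frac d2=\sinh^2\frac{d(u,z)-d(u,z')}2+\sin^2\frac\gamma2\,\sinh d(u,z)\sinh d(u,z').
\]
If $d\ge4g$, it follows that $\sin\gamma=\Omega(n^{-2}\sinh(d/2))$, so the set has area $O(g^2n^2/\sinh(d/2))$. If $d<4g$ the same bound holds, since the annulus $m(u,z)\le g$ has area $O(gn^2)$. The vertices of label $k$ have intensity $O(t^{2-2\alpha}/n)$ with respect to area. Now apply Lemma~\ref{lem:geom}(iii), or use $\sinh(d/2)=\Theta(n/w_z)$ when $z'=O$.
\end{proof}

\subsection{Constructing a motion that preserves the graph}

We treat two settings together.
\begin{itemize}
\item In the \emph{angular} setting the \emph{root} is $O$. We put $k_*:=0$ and $I:=N$.
\item In the \emph{radial} setting the root is vertex $1$, and we condition on its label being a given $k_*\ge1$. We put $I:=e^{2\kappa k_*}$.
\end{itemize}
In both settings $I\le N^{2}$ and
\begin{equation}\label{eq:I}
I=\Theta\big(w_{\rm root}\max\{1,e^{(3-4\alpha)k_*}\}\big).
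\end{equation}

Order the vertices by decreasing label, breaking ties by index. The \emph{predecessors} of $u$ are the earlier vertices, together with $O$ if $k_u=0$. Let $m_1(u)\le m_2(u)$ be the two smallest margins between $u$ and a predecessor (infinite if there is none), and let $p(u)$ attain $m_1(u)$. Put
\[
\eta_k:=L^{-2}e^{-(2-2\alpha)k},\qquad h_u:=\min\{\eta_{k_u},m_2(u)\}.
\]
We define velocities $\xi_u$ for the heights, in the order of the vertices, by
\[
\xi_u:=\beta_u\Big(1-\frac{m_1(u)}{h_u}\Big)_+ .
\]
If $p(u)$ is a vertex $z$, we take
\[
\beta_u:=-\xi_z\,\frac{\partial d(u,z)/\partial r_z}{\partial d(u,z)/\partial r_u}.
\]
If $p(u)=O$, we take $\beta_u:=\frac12\cos\theta_u$ in the angular setting and $\beta_u:=0$ in the radial setting. There is one exception: in the radial setting,
\[
\xi_1:=\min\{1,m_1(1)/\eta_{k_*}\}.
\]
The velocity $\xi_u$ depends only on $u$ and its predecessors. It vanishes wherever $p(u)$ is ambiguous, so the velocities are locally Lipschitz in the positions as long as no $m_2(u)$ is zero.

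Our vector field on the space of positions is
\[
V:=T+\sum_u\xi_u\frac{\partial}{\partial y_u}.
\]
In the radial setting $T:=0$. In the angular setting
\[
T:=-\sum_u\Big(\frac{\cos\theta_u}2\frac{\partial}{\partial y_u}+\sin\theta_u\coth r_u\frac{\partial}{\partial\theta_u}\Big)
\]
generates the hyperbolic translations along the axis $\theta=0$. Given the labels, the divergence of $V$ with respect to the law of the positions is
\[
S:=S_T+\sum_uS_u,\qquad S_u:=\frac{\partial\xi_u}{\partial y_u}+\xi_us_u .
\]
Here $S_T=-\sum_u\cos\theta_u\,(\frac12s_u+\coth r_u)$ in the angular setting, and $S_T=0$ in the radial setting.

\subsection{Bounding the divergence}

\begin{lem}\label{lem:div}
In both settings, $\Ee|S|=\Ot(\sqrt I)$.
\end{lem}

\begin{proof}
The terms of $S_T$ are independent and centred, and have bounded variance by~\eqref{eq:rho}. So $\Ee|S_T|=O(\sqrt N)$ in the angular setting. In the radial setting, summing Lemma~\ref{lem:margin}(i) over the labels $k\ge k_*$ gives
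\begin{equation}\label{eq:root}
\Pee(\xi_1<1)=O\big(\eta_{k_*}e^{(2-2\alpha)k_*}\big)=O(L^{-2}).
\end{equation}
Hence $\Ee|S_1|=O(1+e^{(2-2\alpha)k_*})=O(\sqrt I)$. From now on $u$ is a vertex other than the root.

\medskip\noindent\textit{Chains.}
A \emph{chain} of length $j\ge0$ is a sequence $z_0,\dots,z_j$ starting at the root, in which each $z_{i-1}$ is a predecessor of $z_i$ and $m(z_{i-1},z_i)<\eta_{k_{z_i}}$. All labels on a chain are at most $k_*$. By Lemma~\ref{lem:margin}(i), the expected total weight of the vertices that extend a given chain ending in $z$ is
\[
O\Big(\sum_ke^k\,\eta_k\,w_ze^{-\sigma k}\Big)=O(w_z/L).
\]
Therefore
\begin{equation}\label{eq:chains}
\Ee\sum_{\text{chains}}4^j(j+1)\,w_{z_j}=O(\Ee\,w_{\rm root}).
\end{equation}

Say that the root is \emph{moved}, and that $u$ is moved if $m_1(u)<h_u$ and $p(u)$ is moved. If $u$ is not moved, then $\xi_u=0$ and almost surely $S_u=0$. If $u$ is moved, following $p$ back to the root gives a chain, of length $j_u$ say. By Lemma~\ref{lem:geom}(ii),
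\begin{equation}\label{eq:amp}
|\xi_u|\le2^{j_u},\qquad |\partial\xi_u/\partial y_u|=O(2^{j_u}/h_u).
\end{equation}
By Lemma~\ref{lem:margin}(i) and~\eqref{eq:chains}, it follows that $\sum_u\Ee(\xi_us_u)^2=O(I)$.

\medskip\noindent\textit{The main estimate.}
We claim that, uniformly in $0<g\le1$,
\begin{equation}\label{eq:tail}
\sum_u\Ee\big[4^{j_u};\ u\text{ is moved},\ h_u\le g\big]=\Ot(I)\,g^2\log(2/g).
\end{equation}
Fix a chain ending in $z$, and a label $k\le k_*$ that can follow $z$. Write $t=e^k$. We count the moved vertices $u$ of label $k$ that extend this chain and have $p(u)=z$ and $h_u\le g$. By~\eqref{eq:I} and~\eqref{eq:chains}, a bound of
\begin{equation}\label{eq:target}
\Ot\big(g^2w_zt^{3-4\alpha}\big)
\end{equation}
on their expected number is enough. We can also afford a factor $\log(2/g)$, and a sum over the elements of the chain. Either $\eta_k\le g$, or $u$ has a second predecessor $z'$ with $m(u,z)\le m(u,z')\le g$. This leaves four cases.

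\smallskip
(a) Suppose $\eta_k\le g$. The expected number is $O(\eta_kw_zt^{-\sigma})=O(g^2w_zt^{-\sigma}/\eta_k)$, which is of the form~\eqref{eq:target}.

\smallskip
(b) Suppose $z'$ is a vertex that is not on the chain. It is independent of the chain and of $u$, and its label is at least $k$. Given $u$, the expected number of choices for $z'$ is $O(gt^{2-2\alpha})$ by Lemma~\ref{lem:margin}(i). Multiplying by $O(gw_zt^{-\sigma})$ gives~\eqref{eq:target}.

\smallskip
(c) Suppose $z'=O$. Then $k=0$, and Lemma~\ref{lem:margin}(ii) gives~\eqref{eq:target}.

\smallskip
(d) Suppose $z'$ is a vertex on the chain. It precedes $z$, so $w_{z'}=\Omega(w_z)$. Any $u$ that we count has $a(u,z)=\Theta(tw_z)$ and $a(u,z')=\Theta(tw_{z'})$. If $w_{z'}\ge Cw_z$ for a large constant $C$, this forces $a(z,z')=\Omega(tw_{z'})$. Lemma~\ref{lem:margin}(ii) then gives $O(g^2w_zt^{-\sigma})$, which is within~\eqref{eq:target}.

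Otherwise $w_{z'}=\Theta(w_z)$, and there is no such $u$ unless $a(z,z')=O(tw_z)$. The smaller of the two bounds in Lemma~\ref{lem:margin} is
\[
O\Big(\frac{g^2t^{2-2\alpha}w_z^2}{a(z,z')+gtw_z}\Big).
\]
We average this over $z$, keeping the rest of the chain fixed. Let $x$ be the element before $z$, which is a vertex, and let $z$ have label $k'$. Put $t'=e^{k'}$. For each angle of $z$, the condition $m(x,z)<\eta_{k'}$ confines its height to a set of measure $O(\eta_{k'})$. The sum over all such $z$ therefore has expectation
\[
O\Big(Nt'^{-2\alpha}\eta_{k'}\int_{a(z,z')=O(tt')}\frac{g^2t^{2-2\alpha}t'^2}{a(z,z')+gtt'}\,\mathrm d\theta_z\Big)=O\big(g^2\log(2/g)\,t^{2-2\alpha}\big).
\]
Here we used $\eta_{k'}t'^{2-2\alpha}\le1$. Since $t^\sigma=O(w_x)$, we have $t^{2-2\alpha}=O(w_xt^{3-4\alpha})$. After summing over the $O(L)$ values of $k'$, we obtain~\eqref{eq:target} for the shorter chain ending in $x$, with the extra factor $\log(2/g)$. This proves~\eqref{eq:tail}.

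\medskip\noindent\textit{Summation.}
Write $S_u=S_u'+S_u''$, where $S_u'':=\mathbf 1_{\{h_u\le1/N\}}\,\partial\xi_u/\partial y_u$. Using~\eqref{eq:amp} and summing~\eqref{eq:tail} over dyadic values of $g$, we get
\[
\sum_u\Ee(S_u')^2=\Ot(I),\qquad \sum_u\Ee|S_u''|=\Ot(I/N)=\Ot(\sqrt I).
\]
Condition on the labels and on the vertices before $u$. For almost every $\theta_u$, the function $y_u\mapsto\xi_u$ is Lipschitz, because two distinct circles meet in at most two points. Also $\rho_{k_u}S_u$ is the derivative of $\rho_{k_u}\xi_u$ with respect to $y_u$. Its integral over $y_u$ is thus zero, except that it is $-\frac12\rho_0(0)\cos\theta_u$ for label $0$ in the angular setting. In all cases the average over $\theta_u$ vanishes. So the $S_u$ are martingale differences. Centring $S_u'$ and $S_u''$ separately, we conclude that
\[
\Ee\Big|\sum_uS_u\Big|\le\Big(\sum_u\Ee(S_u')^2\Big)^{1/2}+2\sum_u\Ee|S_u''|=\Ot(\sqrt I).\qedhere
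\]
\end{proof}

\begin{lem}\label{lem:ibp}
Let $F$ be a function of the graph and the positions that is smooth in the positions for each fixed graph. Let $VF$ be its derivative along $V$, with the graph held fixed. Then $\Ee[VF]=-\Ee[FS]$.
\end{lem}

\begin{proof}
In this proof $N$ is fixed, and constants may depend on it. Condition on the labels, so that the positions range over a compact product of annuli. Put
\[
\zeta:=\prod_u\min\{1,(m_2(u)/\eps-1)_+\}.
\]
The field $\zeta V$ is Lipschitz. We check that it is tangent to each hypersurface $d(u,z)=R$, where the vertex $z$ precedes $u$. The field $T$ preserves all distances. At a point of the hypersurface with $\zeta>0$ we have $p(u)=z$ and $\xi_u=\beta_u$, and $\beta_u$ was chosen to keep $d(u,z)$ constant. If $u$ is the root, then $\xi_u=\xi_z=0$ there. In the same way, the choice of $\beta_u$ for $p(u)=O$ makes $\zeta V$ tangent to the face $y_u=0$ when $k_u=0$. On all other faces the density vanishes.

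The divergence theorem on the regions where $G$ is constant therefore has no boundary terms, and gives
\[
\Ee[\zeta\,VF]=-\Ee[F(\zeta S+V\zeta)].
\]
The field $V$ is bounded, so $V\zeta=O(1/\eps)$. Moreover $V\zeta$ vanishes unless $m_2(u)\le2\eps$ for some $u$, which has probability $O(\eps^2)$. Since $S$ is integrable by Lemma~\ref{lem:div}, we may let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By conditioning on their random choices, we may assume that the estimators are deterministic. Let $\psi:=\arctan$, which is bounded and increasing, with $\psi'\ge\frac12$ on $[-1,1]$.

We begin with (ii). Let $k_*$ be the integer nearest to $\log(\sqrt2w)$, and work in the radial setting. Put $\hat y:=(R-\hat r_1)/2$ and $F:=\psi((y_1-\hat y)/\eps)$. The field $V$ does not move the angles, so
\[
VF=\eps^{-1}\xi_1\,\psi'\big((y_1-\hat y)/\eps\big)\ge0 .
\]
Lemma~\ref{lem:ibp} applies if $\hat y$ depends smoothly on the angles, and the resulting identity extends to measurable $\hat y$ by dominated convergence. With Lemma~\ref{lem:div} and~\eqref{eq:root}, we obtain
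\[
\Pee(|y_1-\hat y|\le\eps)\le\Pee(\xi_1<1)+O(\eps\,\Ee|S|)=O(L^{-2})+\Ot(\eps w^\kappa).
\]
This is $o(1)$ for $\eps=w^{-\kappa}L^{-C}$ with $C$ large. The density of $y_1$ given $w\le w_1\le2w$ is $O(\rho_{k_*})$, so (ii) follows.

For (i) we work in the angular setting. Put $c:=\cos(\theta_1-\theta_2)$ and $\hat c:=\cos(\hat\theta_1-\hat\theta_2)$, so that $\hat c$ is a function of $G$. We have
\[
Vc=q+o(1),\qquad\text{where}\quad q:=\sin(\theta_1-\theta_2)(\sin\theta_1-\sin\theta_2).
\]
Fix $\delta>0$. Let $\tau$ be a smooth nondecreasing odd function that vanishes on $[0,\delta]$ and equals $1$ on $[2\delta,\infty)$. For large $N$ we have $\tau(q)\,Vc\ge0$ everywhere, and $\tau(q)\,Vc\ge\delta$ when $|q|\ge2\delta$. Apply Lemma~\ref{lem:ibp} to $F:=\tau(q)\,\psi((c-\hat c)/\eps)$. Since $V(\tau(q))=O_\delta(1)$, we get
\[
\Pee(|c-\hat c|\le\eps)\le\Pee(|q|<2\delta)+O_\delta\big(\eps(1+\Ee|S|)\big).
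\]
Take $\eps=2N^{-1/2}L^{-C}$ with $C$ large. Letting $N\to\infty$ and then $\delta\to0$ shows that the left side is $o(1)$.

This bound is uniform in the estimator, and holds for every pair of vertices in place of $1,2$. By Markov's inequality, a.a.s.\ only $o(N^2)$ pairs have the cosine of their angle estimated to within $\eps$. If some rotation or reflection puts $j$ vertices within $\eps/2$ of their true angles, then all $\binom j2$ pairs among them are of this kind. Hence $j=o(N)$.
\end{proof}

\section{Discussion and further work}\label{sec:discussion}

We have found the optimal rates for recovering the angles and the radii of a KPKVB random graph with $\frac12<\alpha<1$, and shown that both are attained in nearly linear time. The two rates have different origins. The bound for the angles comes from the isometries of the hyperbolic plane, which the graph can detect only through the density of the points. The bound for the radii comes from a cascade of local adjustments. Its cost is dominated by the lightest vertices when $\alpha>\frac34$, and by the heaviest when $\alpha<\frac34$.

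Our upper and lower bounds differ by powers of $\log N$, and those in the algorithm grow as $\alpha$ approaches one. We have not tried to optimize them, and the algorithm in its present form is not meant for networks of practical size. We do not know whether the angles can be recovered with error $O(N^{-1/2})$.

For $\alpha<\frac34$, Lemma~\ref{lem:radii} matches Theorem~\ref{thm:lower}(ii) for weights up to $N^{1/(8-8\alpha)}$. We have not determined the optimal rate for the heavier vertices. The term $N^{-1/4}$ arises only because Step 5 starts from estimates based on degrees.

The proof of Theorem~\ref{thm:lower}(i) uses a single family of isometries. It would be interesting to know the accuracy for quantities that these leave invariant, such as the cross-ratio of four angles. For $\alpha$ close to $\frac12$ it may be better than $N^{-1/2}$.

Finally, we have considered only the model with a sharp distance threshold, in the hyperbolic plane. At positive temperature there are no hard constraints, and we expect the transition at $\alpha=\frac34$ to disappear. In higher dimensions there is no cyclic order, and the band would have to be mapped by other means.

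\end{document}
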